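\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CO}{{\mathcal C_\Omega}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[$C^{1,\alpha}$ estimates for the parallel refractor]{A short proof of the $C^{1,\alpha}$ estimates for the parallel refractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local $C^{1,\alpha}$ estimates of Abedin, Guti\'errez and Tralli for parallel refractors whose source lies in the denser medium. The hypotheses are unchanged, and the main tool is the quadratic equation of a hyperboloid. We also show that the H\"older exponent can be improved.
\end{abstract}

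\maketitle

\section{Introduction}

A beam of vertical rays leaves a domain $\Omega\subset\R^n$ and travels through a medium of refractive index $n_1$. It is to illuminate a hypersurface $\Sigma\subset\R^{n+1}$ placed in a second medium, of index $n_2$. An interface between the two media that bends every ray onto $\Sigma$ is called a \emph{parallel refractor}. We deal with the case $\kappa=n_1/n_2>1$, where the refractor is the graph of a function $u$ supported from below by hyperboloids with foci on $\Sigma$.

Abedin, Guti\'errez and Tralli proved in \cite[Theorem 5.4]{AGT} that $u$ is $C^{1,\alpha}$ near each point from which the target is regular, provided the target measure satisfies two growth conditions. The case $\kappa<1$ had been treated by Guti\'errez and Tournier \cite{GT15}. Both papers follow the method of Loeper \cite{Loe}, and so do we: if two nearby points are sent to distant points of $\Sigma$, then a small ball illuminates a whole tube in $\Sigma$, and one compares the two measures. The work lies in proving this inclusion. In \cite{AGT} the regularity of the target is first converted into a differential condition of the type introduced in \cite{MTW}. That condition gives a maximum principle, and a study of the extremal points of $\partial u$ then shows that local supports are global. Separately, the semiconvexity of $u$ is used to compare $u$ with hyperboloids through an auxiliary point lying between the two given ones. Several of these steps are quoted from \cite{GT15}.

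Our purpose is to prove the same theorem, Theorem \ref{thm:main} below, without these steps. The hyperboloids through a point $Z$ have equations
\[
w_{n+1}-v\cdot w+g\,Q(W)=0,\qquad W=X-Z,
\]
where $Q$ is a fixed quadratic form, and the left side is affine in the parameters $(v,g)$. We make two observations. First, testing the regularity hypothesis at a \emph{single} point where two hyperboloids meet shows that $g$ is a strongly concave function of $v$ on the target. Second, $Q$ is uniformly positive on \emph{all} chords of a refractor. We may therefore take for $Z$ one of the two given points of the refractor, and the inclusion follows from one quadratic inequality valid in all of $\Omega$. The parametrization of the target is never differentiated, and no earlier result is used.

Some of the ingredients have appeared before. The squared equation of the hyperboloid occurs in \cite[Section 4]{AGT}, where the concavity of $g$ is derived from the differential condition. Intersections of hyperboloids are also used by Karakhanyan \cite{Kar} to pass from local to global support. Quantitative maximum principles holding in the whole domain, in the spirit of \cite{Loe,KM}, were obtained by Guti\'errez and Tournier for paraboloids \cite{GT15} and for Descartes ovals \cite{GT21}. The proof in \cite{GT21} is the closest to ours; it takes a concavity condition as a hypothesis and retains the auxiliary point. Loeper's argument was extended to generated Jacobian equations by Jeong \cite{Jeo}. Sharp exponents were found, through the geometry of sections, by Liu \cite{Liu} for optimal transport and by Rankin \cite{Ran} for generated Jacobian equations. These last three papers require a $C^4$ cost or generating function, whereas the parametrization of $\Sigma$ is here only assumed Lipschitz.

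The paper is arranged as follows. Section \ref{sec:prelim} describes the configuration and the equation of the hyperboloids, and Section \ref{sec:target} recalls the assumptions on the target. In Section \ref{sec:global} we turn the local regularity assumption into a global inequality. The inclusion and the H\"older estimates are proved in Section \ref{sec:main}. The Appendix contains two complements: a covering argument that more than doubles the exponent, and the case $n=1$.

\section{Definitions and Preliminary Results}\label{sec:prelim}

We write $X=(x,x_{n+1})$ for points of $\R^{n+1}$, and similarly for $Y,Z,W$. We assume $n\ge2$, except in Section \ref{sec:one}.

\subsection{Structural assumptions}

The configuration is that of \cite{AGT}. The source $\Omega$ is a bounded convex domain, and the target $\Sigma$ is a compact hypersurface in $\R^n\times[\tau_1,\tau_2]$. Refractors will lie in the cylinder $\CO=\Omega\times[0,\tau_0]$. With $\Delta=\max_{Y\in\Sigma}\diam(\Omega\cup\{y\})$, we assume
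\begin{equation}\label{eq:compat}
\tau_1\ge\max\left\{\kappa\tau_0,\ \tau_0+\frac{\kappa\Delta}{\kappa-1}\right\}.
\end{equation}
A constant is \emph{structural} if it depends only on $n,\kappa,\Delta,\tau_0,\tau_1,\tau_2$. Until the Appendix, $C$ denotes positive structural constants. Notice that
\begin{equation}\label{eq:shell}
\tau_1-\tau_0\le|Y-Z|\le\Delta+\tau_2\qquad\text{for } Z\in\overline{\CO},\ Y\in\Sigma .
\end{equation}

\subsection{Hyperboloids}

Let $c(X,Y)=\kappa(y_{n+1}-x_{n+1})-|X-Y|$. By the triangle inequality,
\begin{equation}\label{eq:mono}
c(X+s\,e_{n+1},Y)\le c(X,Y)-(\kappa-1)s\qquad\text{for } s\ge0 .
\end{equation}
Fix $Z\in\CO$ and $Y\in\Sigma$, and put $b=c(Z,Y)$. From \eqref{eq:compat} we get $b\ge(\kappa-1)(\tau_1-\tau_0)-\Delta\ge(\kappa-1)\Delta$. The set $\{X:c(X,Y)=b\}$ is the lower sheet of a hyperboloid with upper focus $Y$. It passes through $Z$ and is the graph of
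\[
\phi(x,Y,Z)=y_{n+1}-\frac{\kappa b}{\kappa^2-1}-\sqrt{\frac{b^2}{(\kappa^2-1)^2}+\frac{|x-y|^2}{\kappa^2-1}} .
\]
For $x\in\Omega$ we have $b\ge(\kappa-1)|x-y|$, and so
\begin{equation}\label{eq:L}
|D_x\phi(x,Y,Z)|=\frac{|x-y|}{\sqrt{b^2+(\kappa^2-1)|x-y|^2}}\le L:=\frac1{\sqrt{2\kappa(\kappa-1)}} .
\end{equation}

\subsection{Definition of refractor}

\begin{Definition}\label{def:refractor}
Given $u:\Omega\to[0,\tau_0]$, $z\in\Omega$ and $Z=(z,u(z))$, let
\[
F_u(z)=\{Y\in\Sigma: u(x)\ge\phi(x,Y,Z)\text{ for all }x\in\Omega\}.
\]
We call $u$ a parallel refractor if $F_u(z)\neq\emptyset$ for every $z\in\Omega$.
\end{Definition}

The definition in \cite{AGT} also asks that the supporting hyperboloids be positive in $\Omega$, which we shall not need. By \eqref{eq:L}, a refractor is $L$-Lipschitz, so it extends to $\overline\Omega$. We denote by $\mathcal R$ its graph over $\overline\Omega$, a compact set. In view of \eqref{eq:mono}, for $z\in\Omega$ and $Y\in\Sigma$,
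\begin{equation}\label{eq:max}
Y\in F_u(z)\iff c(\cdot,Y)\text{ attains its maximum on $\mathcal R$ at }(z,u(z)).
\end{equation}

\subsection{A quadratic equation for hyperboloids}

Let
\[
Q(W)=|w|^2-(\kappa^2-1)\,w_{n+1}^2 .
\]
Since $(\kappa^2-1)L^2=\frac{\kappa+1}{2\kappa}$, we have
\begin{equation}\label{eq:Q}
\frac{\kappa-1}{2\kappa}\,|w|^2\le Q(W)\le|w|^2\qquad\text{whenever }|w_{n+1}|\le L|w| .
\end{equation}
This applies to every chord of a refractor, and to every chord of the graph of $\phi(\cdot,Y,Z)$ over $\Omega$. For $Z\in\CO$ and $Y\in\Sigma$, set
\[
H=\kappa|Y-Z|-(y_{n+1}-z_{n+1}),\qquad v(Y,Z)=\frac{y-z}{H},\qquad g(Y,Z)=\frac1{2H}.
\]
Implicit differentiation of $c$ gives $v(Y,Z)=D_x\phi(z,Y,Z)$. As $H\ge(\kappa-1)|Y-Z|$, both $v$ and $g$ are smooth functions of $Y-Z\ne0$. By \eqref{eq:shell}, they are bounded and Lipschitz, with structural constants. Finally, with the \emph{base point} $Z$ understood, let
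\begin{equation}\label{eq:P}
P_Y(X)=x_{n+1}-z_{n+1}-v(Y,Z)\cdot(x-z)+g(Y,Z)\,Q(X-Z).
\end{equation}

\begin{Lemma}\label{lem:P}
For $Z\in\CO$, $Y\in\Sigma$, and $X$ in a fixed neighborhood of $\overline{\CO}$,
\[
c(Z,Y)-c(X,Y)=m\,P_Y(X),\qquad\text{where } C^{-1}\le m=m(X,Y,Z)\le C .
\]
\end{Lemma}

\begin{proof}
Put $W=X-Z$ and $R=|Y-Z|-\kappa w_{n+1}$. The left side equals $|X-Y|-R$, and expanding the squares gives
\[
|X-Y|^2-R^2=Q(W)-2\,w\cdot(y-z)+2Hw_{n+1}=2H\,P_Y(X).
\]
So we take $m=2H/(|X-Y|+R)$. If $X\in\overline{\CO}$, then $R\ge y_{n+1}-\kappa x_{n+1}\ge0$ by \eqref{eq:compat}, and the denominator is at least $\tau_1-\tau_0$. It is $(\kappa+1)$-Lipschitz in $X$, so it is at least $(\tau_1-\tau_0)/2$ in a fixed bounded neighborhood of $\overline{\CO}$. The bounds for $m$ now follow from \eqref{eq:shell}.
\end{proof}

\section{Regularity assumptions on the target}\label{sec:target}

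We recall the two assumptions made in \cite[Section 3]{AGT}.

\subsection{Parametrization of the target}

For each $Z\in\CO$, the points of $\Sigma$ are assumed to have the form $Z+s_Z(\Lambda)\Lambda$, where $s_Z$ is a Lipschitz function of the unit vector $\Lambda$. The slope $v=v(Y,Z)$ determines the direction of $Y-Z$ through Snell's law:
\begin{equation}\label{eq:snell}
\frac{Y-Z}{|Y-Z|}=\Lambda(v):=\kappa\,e_{n+1}+\frac{\kappa-\sqrt{1-(\kappa^2-1)|v|^2}}{1+|v|^2}\,(v,-1).
\end{equation}
Indeed, the left side is $\kappa e_{n+1}+h\,(v,-1)$ with $h=H/|Y-Z|$. That this vector has length one is a quadratic equation for $h$, and $c(Z,Y)>0$ selects the smaller root. Consequently,
\begin{equation}\label{eq:inj}
Y\mapsto v(Y,Z)\ \text{ is injective on $\Sigma$, for each }Z\in\CO .
\end{equation}
This is all we use of the parametrization to prove the main theorem.

\subsection{Regularity of the target}

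Given $\bar Y,\hat Y\in\Sigma$ and $Z\in\CO$, let $\Gamma_Z(\bar Y,\hat Y)$ be the set of points $Y_\lambda\in\Sigma$ such that
\begin{equation}\label{eq:arc}
v(Y_\lambda,Z)=(1-\lambda)\,v(\bar Y,Z)+\lambda\,v(\hat Y,Z),\qquad \tfrac14\le\lambda\le\tfrac34 .
\end{equation}
It is the middle part of the curve denoted by $[\bar Y,\hat Y]_Z$ in \cite{AGT}.

\begin{Definition}\label{def:regular}
The target is regular from $X^*\in\CO$ if there are a neighborhood $U$ of $X^*$ in $\CO$ and constants $a_1,a_2>0$ such that
\begin{equation}\label{eq:regular}
\phi(x,Y_\lambda,Z)\le\max\{\phi(x,\bar Y,Z),\phi(x,\hat Y,Z)\}-a_1|\bar Y-\hat Y|^2|x-z|^2
\end{equation}
whenever $Z\in U$, $\bar Y,\hat Y\in\Sigma$, $Y_\lambda\in\Gamma_Z(\bar Y,\hat Y)$, and $x\in\Omega$ with $|x-z|\le a_2$.
\end{Definition}

\section{From a local to a global inequality}\label{sec:global}

Condition \eqref{eq:regular} concerns only points close to $Z$. The next lemma extracts from it an inequality on the whole refractor.

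\begin{Lemma}\label{lem:global}
Let $u$ be a parallel refractor and let $\Sigma$ be regular from $X^*$. There is $a>0$, depending only on $a_1$ and the structure, such that for every base point $Z\in U\cap\mathcal R$, all $\bar Y\ne\hat Y$ in $\Sigma$ and all $Y_\lambda\in\Gamma_Z(\bar Y,\hat Y)$,
\[
P_{Y_\lambda}(X)\ge(1-\lambda)P_{\bar Y}(X)+\lambda P_{\hat Y}(X)+a\,|\bar Y-\hat Y|^2|x-z|^2\qquad\text{for all }X\in\mathcal R .
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:P} and \eqref{eq:arc}, for every $X\in\R^{n+1}$ we have
\begin{equation}\label{eq:pencil}
P_{Y_\lambda}(X)-(1-\lambda)P_{\bar Y}(X)-\lambda P_{\hat Y}(X)=\gamma\,Q(X-Z),
\end{equation}
where $\gamma=g(Y_\lambda,Z)-(1-\lambda)g(\bar Y,Z)-\lambda g(\hat Y,Z)$ does not depend on $X$. We estimate $\gamma$ by evaluating \eqref{eq:pencil} at one point.

The function $\phi(\cdot,\bar Y,Z)-\phi(\cdot,\hat Y,Z)$ vanishes at $z$, and its gradient there is not zero by \eqref{eq:inj}. Since $n\ge2$, it has zeros $x'\ne z$ arbitrarily close to $z$. Take such a zero, and let $X'$ be the common point of the two hyperboloids over $x'$. By Lemma \ref{lem:P}, $P_{\bar Y}(X')=P_{\hat Y}(X')=0$. By \eqref{eq:regular}, $X'$ lies at least $a_1|\bar Y-\hat Y|^2|x'-z|^2$ above the graph of $\phi(\cdot,Y_\lambda,Z)$. Hence \eqref{eq:mono} and Lemma \ref{lem:P} give
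\[
\gamma\,Q(X'-Z)=P_{Y_\lambda}(X')\ge C^{-1}a_1|\bar Y-\hat Y|^2|x'-z|^2 .
\]
As $0<Q(X'-Z)\le|x'-z|^2$ by \eqref{eq:Q}, we obtain $\gamma\ge C^{-1}a_1|\bar Y-\hat Y|^2$. For $X\in\mathcal R$, the lemma now follows from \eqref{eq:pencil} and the lower bound in \eqref{eq:Q}.
\end{proof}

\section{Main results}\label{sec:main}

In this section $u$ is a parallel refractor and $\Sigma$ is regular from $X^*=(x^*,u(x^*))$. We fix $\delta>0$ so small that $B_{2\delta}(x^*)\Subset\Omega$ and $(x,u(x))\in U$ for all $x\in B_\delta(x^*)$. The $\mu$-neighborhood of a set $S$ is written $\mathcal N_\mu(S)$. We first show that a small ball illuminates a tube.

\begin{Theorem}\label{thm:tube}
There is $M\ge1$, depending only on $a_1$ and the structure, with the following property. Let $\bar x,\hat x\in B_\delta(x^*)$, $\bar Y\in F_u(\bar x)$, $\hat Y\in F_u(\hat x)$, and suppose $d=|\bar Y-\hat Y|>0$. If $0<t\le\delta/M$ and $|\bar x-\hat x|\le d\,t^2$, then, with $\bar X=(\bar x,u(\bar x))$,
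\begin{equation}\label{eq:tube}
\mathcal N_{d^2t}\big(\Gamma_{\bar X}(\bar Y,\hat Y)\big)\cap\Sigma\subset F_u\big(B_{Mt}(\bar x)\big).
\end{equation}
\end{Theorem}

\begin{proof}
We use the base point $Z=\bar X$. We claim that there is a structural constant $A$ such that, for all $X\in\mathcal R$ and $Y,Y'\in\Sigma$,
\begin{gather}
P_{\bar Y}(X)\ge0,\qquad P_{\hat Y}(X)\ge-A\,d^2t^2,\label{eq:ends}\\
|P_Y(X)-P_{Y'}(X)|\le A\,|Y-Y'|\,|x-\bar x| .\label{eq:lip}
\end{gather}
Inequality \eqref{eq:lip} holds because $v$ and $g$ are Lipschitz and $0\le Q(X-\bar X)\le\Delta|x-\bar x|$. The first inequality in \eqref{eq:ends} follows from \eqref{eq:max} and Lemma \ref{lem:P}. For the second, let $\hat X=(\hat x,u(\hat x))$ and $f=c(\cdot,\hat Y)-c(\cdot,\bar Y)$. The gradient of $f$ is the difference of the unit vectors pointing to $\hat Y$ and to $\bar Y$, so $|Df|\le Cd$ in the convex set $\CO$. Applying \eqref{eq:max} first to $\hat Y$ and then to $\bar Y$, we get
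\[
c(\bar X,\hat Y)-c(X,\hat Y)\ge c(\bar X,\hat Y)-c(\hat X,\hat Y)\ge f(\bar X)-f(\hat X)\ge-Cd\,|\bar x-\hat x| ,
\]
and Lemma \ref{lem:P} completes the proof of the claim.

Now let $Y\in\Sigma$ satisfy $|Y-Y_\lambda|\le d^2t$ for some $Y_\lambda\in\Gamma_{\bar X}(\bar Y,\hat Y)$. By \eqref{eq:lip}, Lemma \ref{lem:global} and \eqref{eq:ends}, for every $X\in\mathcal R$,
\begin{equation}\label{eq:key}
\begin{split}
P_Y(X)&\ge(1-\lambda)P_{\bar Y}(X)+\lambda P_{\hat Y}(X)+a\,d^2|x-\bar x|^2-A\,d^2t\,|x-\bar x|\\
&\ge d^2\left(a|x-\bar x|^2-At\,|x-\bar x|-At^2\right).
\end{split}
\end{equation}
Take $M=1+A/a$. If $|x-\bar x|\ge Mt$, the last expression is positive, and so $c(X,Y)<c(\bar X,Y)$ by Lemma \ref{lem:P}. The maximum of $c(\cdot,Y)$ on $\mathcal R$ is therefore attained over some $x\in B_{Mt}(\bar x)\subset\Omega$. By \eqref{eq:max}, $Y\in F_u(x)$.
\end{proof}

\subsection{H\"older regularity from growth conditions}

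Let $\sigma$ be a Radon measure on $\Sigma$. The growth conditions of \cite{AGT} are as follows. After shrinking $U$ if necessary, there are $\tilde C,\mu_0>0$ such that
\begin{equation}\label{eq:lower}
\sigma\big(\mathcal N_\mu(\Gamma_Z(\bar Y,\hat Y))\cap\Sigma\big)\ge\tilde C\mu^{n-1}|\bar Y-\hat Y|
\end{equation}
for all $Z\in U$, $\bar Y,\hat Y\in\Sigma$ and $0<\mu\le\mu_0$. In addition, there are $C_0>0$ and $1\le q<\frac n{n-1}$ such that
\begin{equation}\label{eq:upper}
\sigma(F_u(B_\eta))\le C_0\,\eta^{n/q}\qquad\text{for all balls }B_\eta\Subset\Omega .
\end{equation}
We put $\rho=\frac nq-(n-1)$, so that $0<\rho\le1$.

\begin{Theorem}\label{thm:main}
Let $u$ be a parallel refractor, let $\Sigma$ be regular from $X^*=(x^*,u(x^*))$, and let $\sigma$ satisfy \eqref{eq:lower} and \eqref{eq:upper}. With $\delta$ and $M$ as above, set
\[
\alpha=\frac{\frac n{2q}-\frac{n-1}2}{1+\frac32(n-1)+\frac n{2q}}=\frac{\rho}{4n-2+\rho},\qquad
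C_1=\left(\frac{C_0M^{n/q}}{\tilde C}\right)^{\frac2{4n-2+\rho}},
\]
and $t_0=\min\{\delta/M,\ \mu_0/(\diam\Sigma)^2\}$. If $\bar x,\hat x\in B_\delta(x^*)$, $\bar Y\in F_u(\bar x)$, $\hat Y\in F_u(\hat x)$ and $|\bar Y-\hat Y|\ge t_0^{-2}|\bar x-\hat x|$, then
\begin{equation}\label{eq:holder}
|\bar Y-\hat Y|\le C_1|\bar x-\hat x|^\alpha .
\end{equation}
Moreover, $u\in C^{1,\alpha}(B_\delta(x^*))$.
\end{Theorem}

This contains \cite[Theorem 5.4]{AGT}: take the constant $C_2$ there to be $2Mt_0$.

\begin{proof}
Let $d=|\bar Y-\hat Y|$ and $r=|\bar x-\hat x|$. We may assume $d>0$, and then $\sqrt{r/d}\le t_0$. For every $t>0$ with $\sqrt{r/d}\le t\le t_0$, the inclusion \eqref{eq:tube} and the conditions \eqref{eq:lower}, \eqref{eq:upper} give
\[
\tilde C\,(d^2t)^{n-1}d\le C_0(Mt)^{n/q},\qquad\text{that is,}\qquad d^{2n-1}\le\frac{C_0M^{n/q}}{\tilde C}\,t^{\rho}.
\]
Taking the infimum over these $t$ and solving for $d$, we obtain \eqref{eq:holder}.

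Thus $d\le\max\{t_0^{-2}r,\,C_1r^\alpha\}$ for all pairs of points in $B_\delta(x^*)$, so $F_u$ is single-valued and $C^\alpha$ in this ball. Since $u$ and $v$ are Lipschitz, $p(x)=v\big(F_u(x),(x,u(x))\big)$ is $C^\alpha$ as well. For $x,z\in B_\delta(x^*)$ and the base point $(z,u(z))$, we have $P_{F_u(z)}(x,u(x))\ge0$ by \eqref{eq:max} and Lemma \ref{lem:P}. This inequality, and the one with $x$ and $z$ exchanged, yield
\[
p(z)\cdot(x-z)-C|x-z|^2\le u(x)-u(z)\le p(x)\cdot(x-z)+C|x-z|^2 .
\]
Hence $u$ is differentiable in $B_\delta(x^*)$ with $Du=p$.
\end{proof}

\section{Appendix}

Nothing in this section is used in the preceding proofs.

\subsection{A larger exponent}

The points found in the proof of Theorem \ref{thm:tube} fill only a thin layer of the ball $B_{Mt}(\bar x)$. This improves $\alpha$ to $\rho/(2n-1)$. For $q=1$ the new value is $1/(2n-1)$, the exponent obtained in \cite{Liu,Ran} for bounded densities.

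\begin{Theorem}\label{thm:better}
Under the assumptions of Theorem \ref{thm:main}, $F_u$ and $Du$ are H\"older continuous with exponent $\rho/(2n-1)$ in a neighborhood of $x^*$.
\end{Theorem}

\begin{proof}
We keep the notation of Section \ref{sec:main}, but $C$ may now depend on all the constants in the hypotheses. The map $\Lambda$ in \eqref{eq:snell} is Lipschitz for $|v|\le L$, and $s_{X^*}$ is Lipschitz, so $|v(\hat Y,X^*)-v(\bar Y,X^*)|\ge d/C$. Since $D_Zv$ is Lipschitz in $Y$, replacing $X^*$ by $\bar X$ changes this difference by at most $Cd\,|\bar X-X^*|$. After decreasing $\delta$, we therefore have
\[
|\xi|\ge d/C,\qquad\text{where }\xi=v(\hat Y,\bar X)-v(\bar Y,\bar X).
\]

It suffices to show $d^{2n-1}\le Cr^\rho$, since $Du=p$. By Theorem \ref{thm:main} we may assume $r,d>0$. We may also assume that $t=\sqrt{r/d}$ is smaller than any fixed constant, for otherwise $d\le Cr$. In particular $r=dt^2\le t$.

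Let $E\subset B_{Mt}(\bar x)$ be the set of points $x$ over which $c(\cdot,Y)$ attains its maximum on $\mathcal R$, for some $Y$ in the left side of \eqref{eq:tube}. That side is then contained in $F_u(E)$. At such a maximum point $X$ we have $P_Y(X)\le0$, so the first line of \eqref{eq:key} gives
\[
(1-\lambda)P_{\bar Y}(X)+\lambda P_{\hat Y}(X)\le AM\,d^2t^2=AM\,d\,r .
\]
Together with \eqref{eq:ends} and $\frac14\le\lambda\le\frac34$, this bounds both $|P_{\bar Y}(X)|$ and $|P_{\hat Y}(X)|$ by $Cd\,r$. Subtracting, we find
\[
\left|\xi\cdot(x-\bar x)+\big(g(\bar Y,\bar X)-g(\hat Y,\bar X)\big)Q(X-\bar X)\right|\le Cd\,r\qquad\text{for }x\in E .
\]
The second term on the left is a $Cd\,t$-Lipschitz function of $x\in B_{Mt}(\bar x)$. Hence, for $x,x'\in E$ and $t$ small,
\[
\Big|\frac{\xi}{|\xi|}\cdot(x-x')\Big|\le Cr+Ct\,|x-x'|\le Cr+\tfrac12|x-x'| .
\]
So $|x-x'|\le2|\pi(x-x')|+Cr$, where $\pi$ is the orthogonal projection onto $\xi^\perp$. Cover $\pi(E)$ by at most $C(t/r)^{n-1}$ cubes of side $r$. The part of $E$ over each cube lies in a ball of radius $Cr$, which is contained in $B_{2\delta}(x^*)$ when $t$ is small. Applying \eqref{eq:upper} to these balls and \eqref{eq:lower} to the tube, we obtain
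\[
\tilde C\,(d^2t)^{n-1}d\le C\,(t/r)^{n-1}r^{n/q},
\]
which is the desired inequality.
\end{proof}

\subsection{The one-dimensional case}\label{sec:one}

The derivation of concavity in \cite[Section 4]{AGT} uses a pair of orthogonal directions, and Lemma \ref{lem:global} likewise needs $n\ge2$. When $n=1$ and $1\le q<\infty$, the estimates follow from monotonicity instead.

By \eqref{eq:inj}, the slopes of two distinct points of $\Sigma$ are in the same order throughout the connected set $\CO$. Let $\bar x,\hat x,\bar Y\ne\hat Y$ be as in Theorem \ref{thm:tube}, and let $Y\in\Gamma_{X^*}(\bar Y,\hat Y)$. We label the points so that $v(\bar Y,\cdot)<v(Y,\cdot)<v(\hat Y,\cdot)$. Suppose that $\phi(x,Y,\bar X)>u(x)$ for some $x<\bar x$. Then $\psi=\phi(\cdot,Y,\bar X)-\phi(\cdot,\bar Y,\bar X)$ is positive at $x$, and $\psi'(x')\le0$ at its first zero $x'\in(x,\bar x]$. The point $X'$ where the two hyperbolas meet over $x'$ belongs to $\CO$: its height is at most $u(x')$, and is nonnegative because $\phi(\cdot,Y,\bar X)$ is concave. Thus $\psi'(x')=v(Y,X')-v(\bar Y,X')>0$, a contradiction.

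It follows that on $\mathcal R$ we have $c(X,Y)\le c(\bar X,Y)$ for $x\le\bar x$, and symmetrically $c(X,Y)\le c(\hat X,Y)$ for $x\ge\hat x$. By \eqref{eq:max}, the compact set $\Gamma_{X^*}(\bar Y,\hat Y)$ lies in the image under $F_u$ of the segment joining $\bar x$ and $\hat x$. Letting $\mu\to0$ in \eqref{eq:lower} and using \eqref{eq:upper}, we get $\tilde C\,|\bar Y-\hat Y|\le C_0|\bar x-\hat x|^{1/q}$. This is the H\"older estimate with exponent $\rho=1/q>\alpha$, and the regularity of $u$ follows as in Theorem \ref{thm:main}.

\end{document}
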